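\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[2D NLS outside almost star-shaped obstacles]
{A short proof of scattering for 2D NLS outside almost star-shaped obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abou Shakra proved that finite energy solutions of the defocusing
Schr\"odinger equation with power $p>4$ scatter outside a class of almost
star-shaped planar obstacles. We give a short proof, based on a single
two-particle Morawetz identity in which every term, including the boundary
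term, is nonnegative. The proof covers all $p>3$.
\end{abstract}

\maketitle

\section{Introduction and Background}

Let $V\subset\R^2$ be a nonempty compact obstacle with smooth boundary and
connected exterior $\Omega=\R^2\setminus V$. We study the defocusing Dirichlet
problem
\begin{equation}\label{nls}
i\partial_tu+\Delta u=|u|^{p-1}u\ \text{ in }\R\times\Omega,\qquad
u|_{\R\times\partial\Omega}=0,\qquad u(0)=u_0\in H^1_0(\Omega).
\end{equation}
Its scaling exponent $s_c=1-\frac{2}{p-1}$ lies in $(0,1)$ when $p>3$, and its
mass and energy are
\[
M=\int_\Omega|u|^2,\qquad
E=\frac12\int_\Omega|\nabla u|^2+\frac1{p+1}\int_\Omega|u|^{p+1}.
\]

In the whole plane, scattering for $p>3$ is due to Nakanishi \cite{N}. Shorter
proofs were found by Colliander, Grillakis and Tzirakis \cite{CGT} and by
Planchon and Vega \cite{PV09}, who carried the interaction Morawetz
inequalities of \cite{CKSTT} to low dimensions. An obstacle adds a boundary
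term to these inequalities. In three dimensions this term is controlled by the
ordinary Morawetz estimate if the obstacle is star-shaped, which leads to the
scattering results of \cite{PV09,IP}.

In two dimensions the ordinary Morawetz identity contains a bilaplacian with an
unfavourable sign. Planchon and Vega \cite{PV12} noticed that the weight
$|x-y|+|x+y|$ produces a partial cancellation on the boundary, and they bounded
what remains by a second identity, for $u(x)u(y)$. This gave scattering outside
star-shaped obstacles for $p\ge5$. Abou Shakra \cite{AS} reached $p>4$ and the
obstacles which satisfy, for some $0<\epsilon\le1$,
\begin{equation}\label{geom}
(x_1,\epsilon x_2)\cdot n_x>0\qquad\text{for all }x\in\partial V,
\end{equation}
where $n_x$ is the unit normal pointing into $\Omega$. These obstacles are
almost star-shaped in the sense of Ivrii \cite{Iv}. The proof in \cite{AS}, the
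only one we know of, works with $u(x)u(y)u(z)u(w)$ on $\Omega^4\subset\R^8$. It
uses three successive weights, each of the first two serving to bound boundary
terms of the next. It then concludes with the Strichartz estimates of Blair,
Smith and Sogge \cite{BSS} and nonlinear estimates in Besov spaces on $\Omega$.

Our purpose is to prove this theorem with two particles and one weight. Write
$S(t)=e^{it\Delta_D}$ for the linear Dirichlet flow. The only space-time
estimate on $\Omega$ that we quote is the linear smoothing effect of Burq,
G\'erard and Tzvetkov, on which \cite{BSS} also rests.

\begin{theorem}[{\cite[Proposition 2.7]{BGT}}]\label{smoothing}
If $V$ is non-trapping and $\chi\in C_c^\infty(\R^2)$, then
\[
\|\chi S(t)f\|_{L^2(\R;H^{3/2}(\Omega))}\lesssim\|f\|_{H^1},
\qquad f\in H^1_0(\Omega).
\]
\end{theorem}

Here non-trapping means that the generalized rays of $\Omega$ leave any given
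disc within a time depending only on the disc. That the estimate is global in
time under the Dirichlet condition is also recalled in \cite[Section 1]{BSS}.

We begin with global existence, which goes back to \cite{BGT}; see also
\cite[Theorem 1.5]{AS}. We include a proof because we need its estimates.

\begin{theorem}\label{existence}
Let $V$ be non-trapping, $p>3$ and $u_0\in H^1_0(\Omega)$. Then \eqref{nls} has
a unique solution in
$C(\R;H^1_0(\Omega))\cap L^{p-1}_{\rm loc}(\R;L^\infty(\Omega))$, and this
solution conserves $M$ and $E$.
\end{theorem}

The main result is the following. For $p>4$ it is \cite[Theorem 1.7]{AS}.

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{geom}, and let $p>3$ and $u_0\in H^1_0(\Omega)$. Then $V$
is non-trapping, the solution of \eqref{nls} satisfies
$\|u\|_{L^{p-1}(\R;L^\infty)}\le C(M,E)$, and there are
$u_\pm\in H^1_0(\Omega)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-S(t)u_\pm\|_{H^1}=0.
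\]
\end{theorem}

\begin{rem}\label{nonstrict}
The theorem remains true with $\ge$ in \eqref{geom}, so it covers all
star-shaped obstacles. The extra step is given in Section \ref{weak} and is not
needed under \eqref{geom}. The range $p>3$ is the one expected in \cite{PV12};
we have not found the case $3<p\le4$ in the literature. The local theory for
critical Besov data in \cite[Theorem 1.5]{AS} is a separate result, which we
neither use nor reprove.
\end{rem}

The new ingredient is the weight
\[
W(x,y)=\sum_{j,k=1}^2\epsilon_j\epsilon_k\big(a(x_j+y_k)+a(x_j-y_k)\big),
\qquad \epsilon_1=1,\quad\epsilon_2=\epsilon,
\]
where $a$ is even and convex, $a'$ is bounded, and $a''$ varies slowly on the
scale of the obstacle. Each summand contributes a square in the interior.
Because each coordinate of $x$ is paired with \emph{both} coordinates of $y$, we
have, for $x$ near $V$ and uniformly in $y$,
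\[
\nabla_xW\approx2\big(a''(y_1)+\epsilon a''(y_2)\big)\,(x_1,\epsilon x_2).
\]
So the boundary term is nonnegative by \eqref{geom} and need not be estimated.

The other ideas are borrowed. One-dimensional weights and the completion of the
square come from \cite{PV09}. The use of both signs and the final continuity
argument come from \cite{PV12}. Control of the mass in unit squares by the
nonlinear term follows Visciglia \cite{V} and Tzvetkov and Visciglia \cite{TV}.
The splitting in Proposition \ref{linear} is that of \cite{ST,BGT}, and the
contraction in a weaker metric is Kato's \cite{K}.

Constants may depend on $V$, $\epsilon$, $p$ and the exponents in use. The
H\"older norm $\|\cdot\|_{C^\alpha}$ includes the supremum norm. Functions in
$H^1_0(\Omega)$ are extended by zero, which does not change this norm.

\section{Local and global existence (Proof of Theorem \ref{existence})}
\label{sec:existence}

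Since the data lie in $H^1_0$, we can afford a linear estimate that is not scale
invariant.

\begin{proposition}\label{linear}
If $V$ is non-trapping, $2<q<\infty$ and $f\in H^1_0(\Omega)$, then
\[
\|S(t)f\|_{L^q(\R;C^{1/q})}\lesssim\|f\|_{H^1}.
\]
\end{proposition}

\begin{proof}
Let $v=S(t)f$ with $\|f\|_{H^1}=1$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$
near $V$. The function $\chi v$ is bounded in $L^\infty_tH^1$ and, by Theorem
\ref{smoothing}, in $L^2_tH^{3/2}$. By interpolation it is bounded in
$L^q_tH^{1+1/q}\subset L^q_tC^{1/q}$.

The rest, $w=(1-\chi)v$, solves an equation on $\R^2$. In terms of the free
group,
\begin{equation}\label{far}
w(t)=e^{it\Delta}(1-\chi)f-i\int_0^te^{i(t-s)\Delta}G(s)\,ds,\qquad
G=-2\nabla\chi\cdot\nabla v-v\Delta\chi.
\end{equation}
Define $m,r$ by $\frac1m=\frac2r=\frac12-\frac1q$. We use the Strichartz and
dispersive estimates on $\R^2$ (see \cite[Chapter 2]{C}):
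\[
\|e^{it\Delta}h\|_{L^q_tL^m}\lesssim\|h\|_{L^2},\qquad
\|e^{it\Delta}h\|_{L^r}\lesssim|t|^{-\frac12-\frac1q}\|h\|_{L^{r'}}.
\]
The first of these bounds the first term of \eqref{far} in
$L^q_tW^{1,m}\subset L^q_tC^{1/q}$. Next, $G$ is bounded in $L^2_tH^{1/2}$ by
Theorem \ref{smoothing}, applied with a larger cutoff. It has fixed compact
support in $x$ and $1<r'<2$, so it is also bounded in $L^2_tH^{1/2,r'}$, where
$H^{s,r}=(1-\Delta)^{-s/2}L^r(\R^2)$. By the Hardy--Littlewood--Sobolev
inequality, convolution with $|t|^{-1/2-1/q}$ maps $L^2(\R)$ to $L^q(\R)$. The
dispersive estimate therefore bounds the integral in \eqref{far} in
$L^q_tH^{1/2,r}$, which embeds in $L^q_tC^{1/q}$ because
$\frac12-\frac2r=\frac1q$.
\end{proof}

Put $F(u)=|u|^{p-1}u$. The chain rule, together with
$\|\nabla u\|_{L^4}^2\lesssim\|u\|_{L^\infty}\|u\|_{H^2}$ when $k=2$, gives
\begin{align}
\|F(u)\|_{H^k}&\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_{H^k}\qquad(k=1,2),
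\label{tame}\\
\|F(u)-F(v)\|_{L^2}&\lesssim
\big(\|u\|_{L^\infty}^{p-1}+\|v\|_{L^\infty}^{p-1}\big)\|u-v\|_{L^2}.
\label{diff}
\end{align}
Solutions on an interval $I\ni0$ are the fixed points of
\[
\Phi(u)(t)=S(t)u_0-i\int_0^tS(t-s)F(u(s))\,ds.
\]
By Proposition \ref{linear}, Minkowski's inequality and \eqref{tame}, for
$2<q<\infty$,
\begin{equation}\label{duhamel}
\|\Phi(u)\|_{L^\infty_IH^1}+\|\Phi(u)\|_{L^q_IC^{1/q}}\le
C_q\Big(\|u_0\|_{H^1}+\|u\|_{L^{p-1}_IL^\infty}^{p-1}\|u\|_{L^\infty_IH^1}\Big),
\end{equation}
with $C_q$ independent of $I$.

Suppose $\|u_0\|_{H^1}\le K$, and take $q=p$ and $I=[-T,T]$. The set
\[
\big\{u:\ \|u\|_{L^\infty_IH^1_0}+\|u\|_{L^p_IL^\infty}\le2C_pK\big\}
\]
is complete for the distance of $L^\infty_IL^2$, and on it
$\|u\|_{L^{p-1}_IL^\infty}^{p-1}\lesssim T^{1/p}K^{p-1}$. For small $T=T(K)$,
\eqref{duhamel} and \eqref{diff} show that $\Phi$ is a contraction of this set.
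The fixed point is Lipschitz in $u_0$ for the $L^2$ distance, and it lies in
$C(I;H^1_0)$ because $F(u)\in L^1_IH^1_0$. Uniqueness in the class of the
theorem follows from \eqref{diff} and Gronwall's lemma.

Let $D=H^2\cap H^1_0$ be the domain of $\Delta_D$. If $u_0\in D$, then
\eqref{tame} with $k=2$ keeps the Picard iterates bounded in $L^\infty_ID$, after
a reduction of $T$ that depends only on $K$. Hence
$u\in C(I;D)\cap C^1(I;L^2)$; we call such solutions \emph{regular}.
Multiplying the equation by $\bar u$ and by $\partial_t\bar u$ shows that they
conserve $M$ and $E$.

For general $u_0$, approximation in $H^1_0$ by data in $D$ gives
$M(u(t))=M(u_0)$ and $E(u(t))\le E(u_0)$ on $I$, and equality follows by
reversing time. Thus $\|u(t)\|_{H^1}^2\le M+2E$, and the construction can be
repeated with a fixed time step. This proves Theorem \ref{existence}. It also
shows that the regular approximations converge to $u$ in $L^2$, locally
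uniformly in time.\qed

\section{Scattering in the energy space (Proof of Theorem \ref{main})}

\subsection{Geometry of the obstacle}
We first check that Section \ref{sec:existence} applies.

\begin{lemma}\label{nontrap}
If $(x_1,\epsilon x_2)\cdot n_x\ge0$ on $\partial V$, then $V$ is non-trapping.
\end{lemma}

\begin{proof}
Let $\gamma$ be a generalized ray of unit speed (see \cite[\S24.3]{H}). At a
transversal reflection, $\dot\gamma$ jumps by a positive multiple of $n$. At any
other time $\ddot\gamma$ is zero or, when the ray glides along the boundary, a
nonnegative multiple of $n$. So $h=(\gamma_1,\epsilon\gamma_2)\cdot\dot\gamma$
has only nonnegative jumps, and $\dot h\ge\epsilon$ at all other times. Since
$|h|\le|\gamma|$, two times at which $|\gamma|\le r$ differ by at most
$2r/\epsilon$.
\end{proof}

\subsection{Space-time control and scattering}\label{sec:control}
Let $\mu(f)=\sup_Q\|f\|_{L^2(Q)}$, where $Q$ runs over all translates of
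$[0,1]^2$. The following estimate is proved in Section \ref{sec:morawetz}.

\begin{proposition}\label{morawetz}
Under the hypotheses of Theorem \ref{main},
\[
\int_\R\mu(u(t))^{p+3}\,dt\lesssim M^{3/2}E^{1/2}.
\]
\end{proposition}

Let us deduce the theorem; we may assume $u_0\ne0$. For $2<q<p-1$ define
$\theta\in(0,1)$ by
\[
\frac1{p-1}=\frac\theta{p+3}+\frac{1-\theta}q.
\]
Since $\theta\to0$ as $q\to p-1$, we can fix $q$ so that
$\theta\le(1-\theta)/q$. Comparing a function $f$ with its averages over squares
of side $r\le1$ gives
$\|f\|_{L^\infty}\le r^{-1}\mu(f)+r^{1/q}\|f\|_{C^{1/q}}$. The choice
$r=(\mu(f)/\|f\|_{C^{1/q}})^{1-\theta}\le1$ yields
\begin{equation}\label{interp}
\|f\|_{L^\infty}\le2\mu(f)^\theta\|f\|_{C^{1/q}}^{1-\theta}.
\end{equation}

Put $K=(M+2E)^{1/2}$ and define $\eta$ by
$2\eta^\theta(C_qK)^{1-\theta}=\frac14$. By Proposition \ref{morawetz},
$[0,\infty)$ is a union of at most $C(M,E)$ intervals $[t_j,t_{j+1})$, on each of
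which $\|\mu(u)\|_{L^{p+3}_t}\le\eta$. For $t$ in such an interval, let
$N(t)=\|u\|_{L^{p-1}([t_j,t];L^\infty)}$. By \eqref{interp}, H\"older's
inequality, and \eqref{duhamel} with initial time $t_j$,
\[
N(t)\le2\eta^\theta\big(C_qK(1+N(t)^{p-1})\big)^{1-\theta}
\le\tfrac14\big(1+N(t)^{p-1}\big).
\]
The function $N$ is continuous, vanishes at $t_j$, and cannot take the value
$1$. Hence $N<1$. Summing over the intervals and reversing time, we obtain
$\|u\|_{L^{p-1}(\R;L^\infty)}\le C(M,E)$.

Now \eqref{tame} gives $F(u)\in L^1(\R;H^1_0)$. Therefore $S(-t)u(t)$ converges
in $H^1_0$, as $t\to\pm\infty$, to
\[
u_\pm=u_0-i\int_0^{\pm\infty}S(-s)F(u(s))\,ds.
\]
As $S(t)$ is unitary on $H^1_0$, Theorem \ref{main} follows.\qed

\subsection{Proof of Proposition \ref{morawetz}}\label{sec:morawetz}
Since $|\mu(f)-\mu(h)|\le\|f-h\|_{L^2}$, it suffices to treat regular solutions.
Set
\[
\rho=|u|^2,\qquad J=2\im(\bar u\nabla u),\qquad
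P=\frac{2(p-1)}{p+1}|u|^{p+1}.
\]
Then $\partial_t\rho=-\dv J$ and $\nabla\rho+iJ=2\bar u\nabla u$, and both $\rho$
and $J$ vanish on $\partial\Omega$.

We recall the usual momentum identity. If $Y$ is a smooth real vector field,
bounded together with its derivatives, then
\begin{equation}\label{momentum}
\begin{split}
\frac d{dt}\int_\Omega Y\cdot J={}&\int_\Omega\Big(4\re\sum_{j,l}\partial_lY_j\,
\partial_l\bar u\,\partial_ju+P\dv Y+\nabla\dv Y\cdot\nabla\rho\Big)\\
&+2\int_{\partial\Omega}(Y\cdot n)|\partial_nu|^2.
\end{split}
\end{equation}
Indeed, $\Gamma=2Y\cdot\nabla+\dv Y$ is antisymmetric on $H^1_0$ for the $L^2$
product, and $\int Y\cdot J=\im\int\bar u\,\Gamma u$. So the left side equals
$2\re\int\overline{(F(u)-\Delta u)}\,\Gamma u$. The nonlinear part is
$\int P\dv Y$. By Green's formula, the linear part is the sum of the other two
interior terms and
\[
4\int_{\partial\Omega}(Y\cdot n)|\partial_nu|^2
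+2\int_\Omega\dv\big(|\nabla u|^2Y\big)
=2\int_{\partial\Omega}(Y\cdot n)|\partial_nu|^2,
\]
where we used $\nabla u=(\partial_nu)n$ on $\partial\Omega$.

\medskip\noindent\emph{The multiplier.}
Fix $\ell\ge1$ with $V\subset\{|x|<\ell\}$. For $R\ge\ell$, to be chosen below,
let $b(s)=\arctan(s/R)$. This function is odd and bounded, with $b'>0$ and
$|b''|\le b'/R$. In particular,
\begin{equation}\label{slow}
e^{-\ell/R}\le\frac{b'(s+h)}{b'(s)}\le e^{\ell/R}
\qquad(s\in\R,\ |h|\le\ell).
\end{equation}
Recall that $\epsilon_1=1$ and $\epsilon_2=\epsilon$. With $j,k\in\{1,2\}$ and
$\sigma\in\{-1,1\}$, define
\[
X_j(x,y)=\epsilon_j\sum_{k,\sigma}\epsilon_k\,b(x_j+\sigma y_k),\qquad
\mathcal M(t)=\iint_{\Omega\times\Omega}X(x,y)\cdot J(x)\,\rho(y)\,dx\,dy.
\]
Thus $X=\nabla_xW$ with $a'=b$. Since $X$ is bounded,
$|\mathcal M|\lesssim M^{3/2}E^{1/2}$.

\medskip\noindent\emph{The interior terms.}
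We differentiate $\mathcal M$, using $\partial_t\rho=-\dv J$ in $y$ and
\eqref{momentum} in $x$ with $Y=X(\cdot,y)$. Note that $\partial_lY_j=0$ for
$l\ne j$. Two of the resulting terms are integrated by parts in $y$, with no
boundary contribution:
\begin{align*}
\int_\Omega b''(x_j+\sigma y_k)\rho(y)\,dy
&=-\sigma\int_\Omega b'(x_j+\sigma y_k)\,\partial_k\rho(y)\,dy,\\
\int_\Omega b(x_j+\sigma y_k)\,\partial_t\rho(y)\,dy
&=\sigma\int_\Omega b'(x_j+\sigma y_k)J_k(y)\,dy.
\end{align*}
This gives
\begin{equation}\label{identity}
\mathcal M'=\mathcal B+2\int_\Omega\int_{\partial\Omega}
\big(X(x,y)\cdot n_x\big)|\partial_nu(x)|^2\rho(y)\,dS_x\,dy,
\end{equation}
where
\begin{multline*}
\mathcal B=\sum_{j,k,\sigma}\epsilon_j\epsilon_k\iint b'(x_j+\sigma y_k)
\Big[\big(4|\partial_ju(x)|^2+P(x)\big)\rho(y)\\
-\sigma\big(\partial_j\rho(x)\partial_k\rho(y)-J_j(x)J_k(y)\big)\Big]dx\,dy.
\end{multline*}
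The last parenthesis equals
$4\re\big[(\bar u\partial_ju)(x)\,(\bar u\partial_ku)(y)\big]$. Since $b'$ is
even, the factor $\epsilon_j\epsilon_kb'(x_j+\sigma y_k)$ is unchanged when
$(x,j)$ and $(y,k)$ are exchanged. We may therefore replace
$4|\partial_ju(x)|^2\rho(y)$ by
$2|\partial_ju(x)|^2\rho(y)+2\rho(x)|\partial_ku(y)|^2$, which completes a
square:
\begin{multline}\label{square}
\mathcal B=\sum_{j,k,\sigma}\epsilon_j\epsilon_k\iint b'(x_j+\sigma y_k)
\Big[2\big|\partial_ju(x)\bar u(y)-\sigma u(x)\partial_k\bar u(y)\big|^2\\
+P(x)\rho(y)\Big]dx\,dy.
\end{multline}
Keep only the nonlinear term with $j=k=1$ and $\sigma=-1$, and restrict $x$ and
$y$ to a unit square $Q$. By H\"older's inequality,
\begin{equation}\label{lower}
\mathcal B\ge b'(1)\sup_Q\Big(\int_QP\Big)\Big(\int_Q\rho\Big)
\ge b'(1)\,\mu(u)^{p+3}.
\end{equation}

\medskip\noindent\emph{The boundary term.}
Since $b$ is odd,
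\[
X_j(x,y)=\epsilon_j\sum_k\epsilon_k\big(b(y_k+x_j)-b(y_k-x_j)\big)
=\epsilon_jx_j\sum_k\epsilon_k\int_{-1}^1b'(y_k+\tau x_j)\,d\tau.
\]
Put $g(y)=b'(y_1)+\epsilon b'(y_2)>0$ and $\delta=\ell(e^{\ell/R}-1)$. By
\eqref{slow}, for $|x|\le\ell$ and every $y$, the vector $X(x,y)$ is within
$2\delta g(y)$ of $2g(y)(x_1,\epsilon x_2)$. Hence
\begin{equation}\label{sign}
X(x,y)\cdot n_x\ge2g(y)\big((x_1,\epsilon x_2)\cdot n_x-\delta\big),
\qquad x\in\partial\Omega,\ y\in\Omega.
\end{equation}
Now $\delta\to0$ as $R\to\infty$. By \eqref{geom} and the compactness of
$\partial\Omega$, we can fix $R$ so that the right side of \eqref{sign} is
nonnegative. Then \eqref{identity} and \eqref{lower} give
\[
\mathcal M'(t)\ge b'(1)\,\mu(u(t))^{p+3},
\]
and integration in time proves the proposition.\qed

\subsection{The case of a non-strict condition}\label{weak}
The proof of Theorem \ref{main} is complete. To justify Remark \ref{nonstrict},
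assume only $(x_1,\epsilon x_2)\cdot n_x\ge0$. Strictness was used only after
\eqref{sign}, and we replace that step. As in \cite{PV09,PV12}, we use an
extension of the normal: fix a smooth field $Y$ supported in $\{|x|<\ell\}$ with
$Y=n$ on $\partial\Omega$. Set
\[
\mathcal M_1=\Big(\int_\Omega Y\cdot J\Big)\Big(\int_\Omega g\rho\Big),\qquad
\mathcal T=\Big(\int_{\partial\Omega}|\partial_nu|^2\Big)
\Big(\int_\Omega g\rho\Big).
\]
By \eqref{identity} and \eqref{sign},
$\mathcal M'\ge\mathcal B-4\delta\mathcal T$.

In \eqref{square}, restrict to $|x|<\ell$, where
$b'(x_j+\sigma y_k)\ge e^{-1}b'(y_k)$, and sum over $\sigma$ by the
parallelogram law. With a constant independent of $R\ge\ell$, we get
\begin{multline}\label{coercive}
\sum_k\int_\Omega\int_{|x|<\ell}b'(y_k)
\Big[\big(|\nabla u(x)|^2+P(x)\big)\rho(y)\\
+\rho(x)|\partial_ku(y)|^2\Big]dx\,dy\lesssim\mathcal B.
\end{multline}
Since $u$ vanishes on $V$, Poincar\'e's inequality bounds the interior integral
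in \eqref{momentum} by $C\int_{|x|<\ell}(|\nabla u|^2+P)$. Moreover,
\begin{gather*}
\Big|\frac d{dt}\int_\Omega g\rho\Big|=\Big|\int_\Omega\nabla g\cdot J\Big|
\le\sum_k\int_\Omega b'(y_k)|J_k(y)|\,dy,\\
|J(x)||J_k(y)|\le2|\nabla u(x)|^2\rho(y)+2\rho(x)|\partial_ku(y)|^2.
\end{gather*}
So \eqref{coercive} yields $\mathcal M_1'\ge2\mathcal T-C\mathcal B$ with $C$
independent of $R$. For large $R$ it follows that
\[
(\mathcal M+2\delta\mathcal M_1)'\ge(1-2C\delta)\mathcal B
\ge\tfrac12\mathcal B.
\]
As $|\mathcal M_1|\lesssim M^{3/2}E^{1/2}$, Proposition \ref{morawetz} again
follows from \eqref{lower}. Lemma \ref{nontrap} and Section \ref{sec:control}
apply without change.\qed

\end{document}
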